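\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf\large RANDOM SETS OF SMALL POSITIVE DENSITY\\ ARE DETERMINED BY THEIR DIFFERENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
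We study the recovery of a subset of the cycle $\Z_n$ from the multiset of its pairwise differences. This is the beltway problem, and also the binary case of crystallographic phase retrieval. We prove that there is a constant $c>0$ such that, for every $k\le cn$, almost every $k$-element subset is determined up to rotation and reflection. The earlier uniqueness theorems for the cycle that we know of do not go beyond $k$ of order $\sqrt n$. We obtain the same result on the line. Parts of the proof resemble the uniqueness of overlaps and the blocking configurations of Mossel and Ross, though our data contain no neighborhoods. Densities near one half remain open.
\end{abstract}

\section{Introduction}

This paper is about inferring a set of points from the unordered list of their pairwise differences. Translating or reflecting the set does not change the list, so we can only hope to recover the set up to these motions. Even this can fail: $\{0,1,3,4\}$ and $\{0,1,2,5\}$ have the same differences in $\Z_8$ and are not congruent. We ask how large a \emph{random} set can be while remaining identifiable. The question arises in several places.
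\begin{itemize}
\item X-ray crystallography: a diffraction experiment gives the absolute values of the Fourier coefficients of a periodic arrangement of atoms. For identical atoms this is the same information as the multiset of differences. Its ambiguities have been studied since the work of Patterson \cite{Pat}; see \cite{RoSe,Ros,Els}.
\item DNA restriction mapping: a partial digest gives the distances between all pairs of restriction sites, and the task is to place the sites. For a circular molecule this is called the \emph{beltway} problem, and for a linear one the \emph{turnpike} problem \cite{LSS}.
\item Reconstruction from decks: the $j$-deck of a subset of $\Z_n$ lists its $j$-element subsets up to translation. Radcliffe and Scott \cite{RaSc} proved that the $3$-deck determines almost every subset. The multiset of differences is the $2$-deck.
\end{itemize}

Uniqueness is expected for sets whose size is proportional to $n$. For real signals with generic nonzero entries, Bendory and Edidin \cite{BE} conjectured uniqueness up to linear sparsity. Edidin and Suresh \cite{ES} proved this when sparsity is measured in a generic basis, which leaves out the standard basis. Elser \cite{Els} studies the binary problem at linear sparsity under the name of bit retrieval.

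The rigorous results we know for the standard basis on the cycle need much sparser sets. The usual hypothesis is that all differences are distinct \cite{RCLV,GR}, which forces $k=O(\sqrt n)$ for a set of size $k$. Ghosh and Rigollet \cite{GR} also treat random \emph{symmetric} signals of sparsity $n/\mathrm{polylog}(n)$, but only locally around the true signal. On the line, Jaganathan, Oymak and Hassibi \cite{JOH} recover random sets of size up to $n^{1/2-\eps}$. Also on the line, a set is identifiable if its $0/1$ polynomial is irreducible \cite{RoSe}, so at fixed density one can use irreducibility theorems, such as the one that Breuillard and Varj\'u \cite{BV} derive from the Riemann hypothesis for number fields. This route is closed on the cycle, where the polynomial is only given modulo $z^n-1$.

Parts of our approach resemble the work of Mossel and Ross \cite{MR} on assembling a labeled graph from its neighborhoods. They observed that randomness makes overlaps between pieces unique, so that the pieces can be put together in only one way. They also identified local switches that preserve the data, called blocking configurations, as the typical obstruction. A list of differences contains no pieces to assemble. Our main step is to show that any competing solution must nevertheless be built from large pieces of the true set, after which analogues of both ideas appear.

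\subsection{Setup and main results}

For $X\subseteq\Z_n$ let
\[
r_X(t)=|X\cap(X+t)|=\#\{(b,b')\in X^2: b-b'=t\}.
\]
Sets $X$ and $Y$ are \emph{homometric} if $r_X=r_Y$. Taking $t=0$ shows that they then have the same size. They are \emph{congruent} if $Y=s+X$ or $Y=s-X$ for some $s$. We call $X$ \emph{identifiable} if every set homometric to $X$ is congruent to $X$. The same definitions apply to finite subsets of $\Z$.

We write $\wh f(\xi)=\sum_j f(j)e^{-2\pi ij\xi/n}$, and $\wh X$ for the transform of the indicator $\one_X$. Since $\wh{r_X}=|\wh X|^2$, subsets $X$ and $Y$ of $\Z_n$ are homometric exactly when $|\wh X|=|\wh Y|$.

\medskip
\noindent{\bf The cycle.} Our main result is that identifiability persists up to linear size.

\begin{theorem}\label{thm:cycle}
There is an absolute constant $c>0$ such that, for all $n$ and all $1\le k\le cn$, a uniformly random $k$-element subset of $\Z_n$ is identifiable with probability $1-O(n^{-1/15})$.
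\end{theorem}

No arithmetic condition is placed on $n$. The complement of $X$ has difference function $n-2k+r_X$, so the theorem also holds for $k\ge(1-c)n$. In the phase retrieval formulation, the competitor need not be assumed binary.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:cycle}. With probability $1-O(n^{-1/15})$, every $y\in\R^{\Z_n}$ with at most $k$ nonzero entries and $|\wh y|=|\wh X|$ has the form $\pm\one_Y$ with $Y$ congruent to $X$.
\end{corollary}

\begin{proof}
We have $|\sum_jy(j)|=k$ and $\sum_jy(j)^2=k$. This is the case of equality in the Cauchy--Schwarz inequality, so $y=\pm\one_Y$ for a set $Y$, which is homometric to $X$.
\end{proof}

Our constant $c$ is very small, and the method does not reach density $1/2$. The following statement, which we believe is widely expected, therefore remains open in the range $cn<k<(1-c)n$.

\begin{conjecture}\label{conj}
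Let $X$ be a uniformly random $k$-element subset of $\Z_n$, for any $k=k(n)$. With probability tending to one, every set homometric to $X$ is congruent to $X$ or, when $k=n/2$, to its complement.
\end{conjecture}

\noindent{\bf The line.} The result transfers to the turnpike problem, where its main interest is in the range $\sqrt n\le k=o(n)$.

\begin{theorem}\label{thm:line}
For all $1\le k\le cn$, a uniformly random $k$-element subset of $\{0,\dots,n-1\}$ is identifiable as a subset of $\Z$ with probability $1-O(n^{-1/15})$.
\end{theorem}

Here is the plan of the proof. Suppose $Y$ is homometric to $X$. The convolution $\one_Y*\one_{-Y}*\one_X$ is biased upwards on $X$. If this bias could be seen from small random samples of $X$ and $Y$, then a short description would locate a large part of $X$, which is impossible for a random set. We show that the bias survives sampling, except for a part coming from large pieces that $Y$ shares with moved copies of $X$. The squared sizes of these pieces must therefore add up to nearly $k^2$. Uniqueness of overlaps makes the pieces almost disjoint, so one of them is nearly all of $Y$. Then $Y$ comes from $X$ by a small switch, and small blocking configurations are ruled out by counting.

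Section~\ref{sec:comb} contains the deterministic arguments. Sections~\ref{sec:cycle} and~\ref{sec:line} prove the two theorems, and Section~\ref{sec:open} lists open problems. We end the introduction with the range where the problem is easy.

\medskip
\noindent{\bf Very sparse sets.} Recall that $X$ is a \emph{$B_3$ set} if two sums of three elements of $X$ are equal only when the two multisets of summands are equal. The same then holds for sums of two elements. Statements like the following are well known (compare \cite{RCLV}); we include a proof for completeness.

\begin{proposition}\label{prop:sparse}
Every $B_3$ subset of $\Z_n$ is identifiable. If $k\le n^{1/7}$, then a uniformly random $k$-element subset is a $B_3$ set with probability $1-O(n^{-1/7})$.
\end{proposition}

\begin{proof}
Let $Y$ be homometric to a $B_3$ set $X$ of size $k$, and fix $a_0\in Y$. Each other $a\in Y$ satisfies $a-a_0=b-b'$ for a unique pair $(b,b')$ of distinct elements of $X$. Let $(b_1,b_1')$ and $(b_2,b_2')$ be the pairs of two different points of $Y\setminus\{a_0\}$. The difference of these points is $b_3-b_3'$ for some $b_3,b_3'\in X$, and so
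\[
b_1+b_2'+b_3'=b_1'+b_2+b_3 .
\]
If $b_1\ne b_2$ and $b_1'\ne b_2'$, then the two summands $b_1,b_2'$ on the left can only be matched with the single summand $b_3$ on the right, which is impossible. So any two of the $k-1$ pairs agree in one coordinate, and hence they all agree in the same coordinate. This gives $Y-a_0=X-b'$ or $Y-a_0=b-X$ for some $b,b'\in X$.

For the second claim, choose $k$ independent uniform points, which are distinct with probability $1-O(k^2/n)$. There are at most $k^6$ nontrivial relations to exclude. Each has a nonzero coefficient of absolute value at most $3$, so it holds with probability at most $3/n$.
\end{proof}

\section{Combinatorial results}\label{sec:comb}

Throughout this section $X$ is a fixed $k$-element subset of $\Z_n$.

\subsection{Blocking configurations}

A \emph{switch of size $d\ge1$} is a function $f:\Z_n\to\{-1,0,1\}$ that takes each of the values $1$ and $-1$ exactly $d$ times. It \emph{blocks} $X$ if $\one_X+f$ is the indicator of a set homometric to $X$. Its \emph{rank} is the number $\rho$ of frequencies at which $\wh f\ne0$. The next lemma says that a switch of high rank imposes many constraints on $X$, and that there are few switches of low rank. Part (i) is the uncertainty principle of \cite{DS}, and part (ii) prepares for an argument of Odlyzko \cite{Odl}.

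\begin{lemma}\label{lem:block}
Let $f$ be a switch of size $d$ and rank $\rho$.
\begin{itemize}
\item[(i)] We have $2d\rho\ge n$.
\item[(ii)] There is a set $\Pi\subseteq\Z_n$, depending only on $f$ and with $|\Pi|\ge\rho/2$, such that two sets that are blocked by $f$ and agree outside $\Pi$ are equal.
\item[(iii)] There are at most $n(en/d)^{4d\rho/n}$ switches of size $d$ and rank $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Vandermonde determinant, a nonzero function with at most $\ell\le n$ nonzero Fourier coefficients cannot vanish at $\ell$ cyclically consecutive points. So each of the $n$ windows of length $\rho$ meets the support of $f$, which gives (i).

If $f$ blocks $X$, then $|\wh X+\wh f|=|\wh X|$, that is,
\begin{equation}\label{eq:linear}
2\,\mathrm{Re}\big(\wh X(\xi)\overline{\wh f(\xi)}\big)=-|\wh f(\xi)|^2\qquad\text{for all }\xi.
\end{equation}
This is a real linear system for $\one_X$. Choose one representative of each set $\{\xi,-\xi\}$ in the support of $\wh f$. The Fourier coefficients of a real vector at these representatives can be prescribed freely, except that they are real when $\xi=-\xi$, and in that case $\wh f(\xi)$ is real too. So the system has rank at least $\rho/2$. For (ii), let $\Pi$ index a maximal independent family of its columns.

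For (iii), put $\ell=\min(2\rho,n)$ and $t=2d\ell/n$. By the first sentence of the proof, two switches of rank $\rho$ that agree on a window of length $\ell$ are equal. By averaging, each switch of size $d$ has a window of length $\ell$ with at most $t$ nonzero entries. The number of choices for this window and its contents is at most
\[
n\,2^t\sum_{i\le t}\binom{\ell}{i}\le n\Big(\frac{2e\ell}{t}\Big)^t=n\Big(\frac{en}{d}\Big)^t,
\]
and $t\le4d\rho/n$.
\end{proof}

\subsection{Uniqueness of overlaps}

Fix $0<\eps<1/3$. We say that $X$ has \emph{unique overlaps} if
\begin{equation}\tag{U}
|X\cap(X+t)|\le\eps^{10}k\quad\text{for all }t\ne0,\qquad |X\cap(t-X)|\le\eps^{10}k\quad\text{for all }t.
\end{equation}
Given another $k$-element set $Y$, its \emph{pieces} are the $2n$ sets $Y\cap(X-s)$ and $Y\cap(s-X)$, for $s\in\Z_n$. A piece is \emph{large} if it has at least $\eps^4k$ elements.

\begin{lemma}\label{lem:pieces}
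If $X$ satisfies \textup{(U)}, then the sizes of the large pieces of $Y$ sum to at most $(1+5\eps^2)k$.
\end{lemma}

\begin{proof}
By (U), two different pieces share at most $\eps^{10}k$ points. Put $q=\lceil2\eps^{-4}\rceil\le3\eps^{-4}$. The sizes of any $q$ or fewer pieces sum to at most $k+\binom q2\eps^{10}k\le(1+5\eps^2)k$. This is less than $2k$, so there are fewer than $q$ large pieces, and the bound applies to all of them together.
\end{proof}

\subsection{Finding the pieces by sampling}

Let $m=\lceil\eps^2k\rceil$ and $\delta=m/k$. Given three lists $(z_{i1},\dots,z_{im})$ of elements of $\Z_n$, for $i=1,2,3$, define
\begin{equation}\label{eq:G}
G(j)=\delta^{-3}\,\#\{(l_1,l_2,l_3): z_{1l_1}+z_{2l_2}+z_{3l_3}=j\}-\frac{k^3}{n}.
\end{equation}
A \emph{test set} is a set of the form $\{j:G(j)>\eps k\}$ that has at most $\eps^{-9}k$ elements. The family of test sets depends only on $n$, $k$ and $\eps$.

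We use \eqref{eq:G} to approximate a convolution by random sampling, in the spirit of Maurey's empirical method \cite{Pis} and of Croot and Sisask \cite{CS}. Let $Z_1,Z_2,Z_3$ be $k$-element subsets of $\Z_n$. Write $R=\one_{Z_1}*\one_{Z_2}*\one_{Z_3}$, and let $c_i$ be the convolution of the two indicators other than $\one_{Z_i}$. Their centered versions are
\[
g=R-\frac{k^3}{n},\qquad u_i=c_i-\frac{k^2}{n},\qquad\text{so that}\qquad g(j)=\sum_{z\in Z_i}u_i(j-z).
\]
Choose all the $z_{il}$ independently, with $z_{il}$ uniform in $Z_i$. For any function $\phi$,
\begin{equation}\label{eq:var}
\E\Big[\delta^{-1}\sum_l\phi(z_{il})\Big]=\sum_{z\in Z_i}\phi(z),\qquad
\var\Big[\delta^{-1}\sum_l\phi(z_{il})\Big]\le\delta^{-1}\sum_{z\in Z_i}\phi(z)^2 .
\end{equation}

\begin{lemma}\label{lem:hoeffding}
For every $j\in\Z_n$,
\begin{equation}\label{eq:hoeffding}
G(j)=g(j)+\sum_{i=1}^3\Big(\delta^{-1}\sum_{l=1}^m u_i(j-z_{il})-g(j)\Big)+W(j),
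\end{equation}
where $\E W(j)^2\le4\delta^{-3}R(j)$.
\end{lemma}

\begin{proof}
Let $h(z_1,z_2,z_3)$ be the indicator that $z_1+z_2+z_3=j$, viewed as a function of independent uniform variables $z_i\in Z_i$. Consider its Hoeffding decomposition $h=\sum_{I\subseteq\{1,2,3\}}h_I$ \cite{Hoe}. Here $h_I$ depends only on the variables indexed by $I$, has mean zero in each of them, and satisfies $\E h_I^2\le\E\big[\E(h\mid z_i,\,i\in I)^2\big]$.

The quantity $G(j)+k^3/n$ is $k^3$ times the average of $h$ over the $m^3$ sampled triples. Since $\E h=R(j)/k^3$ and $\E(h\mid z_i)=c_i(j-z_i)/k^2$, the terms with $|I|\le1$ give everything in \eqref{eq:hoeffding} except $W(j)$.

For $|I|\ge2$, the contribution of $h_I$ is $k^3$ times an average of $m^{|I|}$ orthogonal terms, so its second moment is $k^6m^{-|I|}\E h_I^2$. If $|I|=2$, then the conditional expectation of $h$ equals $1/k$ with probability $R(j)/k^2$ and is zero otherwise, so $\E h_I^2\le R(j)/k^4$. If $|I|=3$, then $\E h_I^2\le R(j)/k^3$. The four contributions are orthogonal, so $\E W(j)^2\le(3\delta^{-2}+\delta^{-3})R(j)$. Finally, $\delta\le1$.
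\end{proof}

We need two more properties of $X$. Let
\[
M_q=\frac1n\sum_{\xi\ne0}|\wh X(\xi)|^q .
\]
The first property says that the Fourier coefficients have roughly Gaussian moments: for a constant $C_0$,
\begin{equation}\tag{F}
M_4\ge(2-\eps)k^2,\qquad M_6\le C_0k^3 .
\end{equation}
The second says that no test set locates much of $X$:
\begin{equation}\tag{T}
|X\cap S|\le30\eps^2k\quad\text{for every test set }S.
\end{equation}

\begin{proposition}\label{prop:overlap}
For each $C_0$ there are $\eps_0>0$ and $C_1$ with the following property. Suppose that $\eps\le\eps_0$ and $\eps^{-8}\le k\le\eps^8n$, and that $X$ satisfies \textup{(U)}, \textup{(F)} and \textup{(T)}. Then every set homometric to $X$ is congruent to a set $Y'$ with $|X\cap Y'|\ge(1-C_1\eps)k$.
\end{proposition}

\begin{proof}
Implied constants may depend on $C_0$. Note that $\eps^2\le\delta\le2\eps^2$, and that $M_4\le(M_2M_6)^{1/2}=O(k^2)$ because $M_2\le k$.

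Let $Y$ be homometric to $X$. We use the notation above with
\[
Z_1=Y,\qquad Z_2=-Y,\qquad Z_3=X .
\]
Then
\[
c_i(s)=|X\cap(Z_i+s)|\qquad\text{for }i=1,2,3.
\]
For $i=1,2$ this is immediate, and these numbers are the sizes of the pieces of $Y$. For $i=3$ it is the hypothesis $r_Y=r_X$. Consequently, for every function $\phi$,
\begin{equation}\label{eq:sumX}
\sum_{j\in X}\sum_{z\in Z_i}\phi(j-z)=\sum_s\phi(s)c_i(s).
\end{equation}
For $\xi\neq0$ we have $\wh g(\xi)=|\wh X(\xi)|^2\wh X(\xi)$ and $|\wh{u_i}(\xi)|=|\wh X(\xi)|^2$, and both transforms vanish at $0$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{j\in X}g(j)=M_4,\qquad\sum_jg(j)^2=M_6,\qquad\sum_su_i(s)^2=M_4 .
\end{equation}

\smallskip\noindent\emph{Step 1: separating the large pieces.}
Call a pair $(i,s)$ \emph{heavy} if $c_i(s)\ge\eps^4k$. Write $u_i=u_i'+u_i''$, where $u_i'(s)=u_i(s)$ if $(i,s)$ is heavy and $u_i'(s)=0$ otherwise. Since $k^2/n\le\eps^4k$, we have $0\le u_i'\le c_i$. Define
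\begin{align*}
H(j)&=\sum_{i=1}^3\sum_{z\in Z_i}u_i'(j-z),\\
V(j)&=W(j)+\sum_{i=1}^3\Big(\delta^{-1}\sum_lu_i''(j-z_{il})-\sum_{z\in Z_i}u_i''(j-z)\Big).
\end{align*}
The sampled values of $u_i'$ are nonnegative. Dropping them from \eqref{eq:hoeffding} gives
\begin{equation}\label{eq:lower}
G(j)\ge g(j)-H(j)+V(j)\qquad\text{for all }j.
\end{equation}

\smallskip\noindent\emph{Step 2: choosing the sample.}
By Lemma~\ref{lem:hoeffding}, \eqref{eq:var} and \eqref{eq:sumX},
\[
\E\sum_{j\in X}V(j)^2\le16\delta^{-3}\sum_{j\in X}R(j)+4\delta^{-1}\sum_{i=1}^3\sum_su_i''(s)^2c_i(s).
\]
Now $\sum_{j\in X}R(j)=M_4+k^4/n=O(\eps^8k^3)$. Also $c_i(s)<\eps^4k$ whenever $u_i''(s)\ne0$, so each inner sum over $s$ is at most $\eps^4kM_4$. Therefore
\[
\E\sum_{j\in X}V(j)^2=O(\eps^2k^3).
\]
Summing over all of $\Z_n$ instead, and using $\sum_jR(j)=k^3$, we get from \eqref{eq:var}, \eqref{eq:hoeffding} and \eqref{eq:parseval} that
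\[
\E\sum_jG(j)^2=O\big(M_6+\delta^{-1}kM_4+\delta^{-3}k^3\big)=O(\eps^{-6}k^3).
\]
By Markov's inequality, we can fix a sample for which both sums are at most three times their expectations. For this sample the set $S=\{j:G(j)>\eps k\}$ has $O(\eps^{-8}k)$ elements. So $S$ is a test set if $\eps_0$ is small enough, and (T) gives $|X\cap S|\le30\eps^2k$.

\smallskip\noindent\emph{Step 3: the large pieces account for the bias.}
We split the first sum in \eqref{eq:parseval} according to $S$. On $X\cap S$ we use the Cauchy--Schwarz inequality. On $X\setminus S$ we have $g\le\eps k+H+|V|$ by \eqref{eq:lower}. As $H\ge0$, this gives
\[
M_4\le\big(|X\cap S|\,M_6\big)^{1/2}+\eps k^2+\sum_{j\in X}H(j)+\Big(k\sum_{j\in X}V(j)^2\Big)^{1/2}=\sum_{j\in X}H(j)+O(\eps k^2).
\]
By \eqref{eq:sumX},
\[
\sum_{j\in X}H(j)=\sum_{i,s}u_i'(s)c_i(s)\le\sum_{(i,s)\text{ heavy}}c_i(s)^2 .
\]
By (U), the only heavy pair with $i=3$ is $(3,0)$, which contributes $k^2$. The other heavy pairs correspond to the large pieces of $Y$. Since $M_4\ge(2-\eps)k^2$, we conclude that
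\[
\sum_{\text{large pieces }P}|P|^2\ge(1-O(\eps))k^2 .
\]
Lemma~\ref{lem:pieces} gives $\sum|P|\le(1+5\eps^2)k$, so some piece has at least $(1-O(\eps))k$ elements. The corresponding set $Y'=Y+s$ or $Y'=s-Y$ is as required.
\end{proof}

\begin{remark}
The bound on the density enters through the term $\delta^{-3}k^4/n$ in Step 2. The sampling noise is smaller than the bias only when $k/n$ is small compared with $\delta^3$, while (T) needs $\delta$ to be small. This is why the argument stops short of Conjecture~\ref{conj}.
\end{remark}

\section{Random subsets of the cycle}\label{sec:cycle}

We may assume that $n$ is large and, by Proposition~\ref{prop:sparse}, that $n^{1/7}\le k\le cn$. Put
\[
p=k/n,\qquad L=\log(1/p),\qquad\eps=L^{-2}.
\]
Taking $c$ small makes $L$ as large as we wish, and in particular we assume $p\le\eps^{22}$. Since $L\le\log n$, we also have $\eps^{10}k\ge n^{1/8}$.

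Let $\PP_p$ be the law under which each point of $\Z_n$ belongs to $X$ independently with probability $p$. In this section expectations refer to $\PP_p$, and the letter $k$ in (U), (F) and (T) stands for $pn$. Conditioning on $|X|=k$ gives the uniform law, and by Stirling's formula it multiplies probabilities by at most $O(\sqrt k)$. We use the standard bound
\begin{equation}\label{eq:tail}
\PP(B\ge y)\le(e\mu/y)^y
\end{equation}
for a binomial variable $B$ with mean at most $\mu$ and any $y\ge\mu$.

\subsection{Overlaps and test sets}

\begin{proposition}\label{prop:UT}
With $\PP_p$-probability $1-O(n^{-2})$, the set $X$ satisfies \textup{(U)} and \textup{(T)}.
\end{proposition}

\begin{proof}
Let $y=\eps^{10}k/3$. By \eqref{eq:tail}, a binomial variable with mean at most $pk$ reaches $y$ with probability at most $(3ep\eps^{-10})^y\le e^{-y}$. For $t\ne0$, the $n$ pairs $\{b,b-t\}$ form a union of cycles, so they split into three families of disjoint pairs. Hence $|X\cap(X+t)|$ is a sum of three such binomial variables. The equation $2b=t$ has at most two solutions, so $|X\cap(t-X)|\le2+2B$ for one such variable $B$. Thus (U) fails with probability at most $4ne^{-y}$.

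A test set is determined by three multisets of size $m$. Since $\eps^2k\le m\le2\eps^2k$, the number of test sets is at most
\[
\binom{n+m-1}{m}^3\le\Big(\frac{2en}{m}\Big)^{3m}\le p^{-6m}\le p^{-12\eps^2k}.
\]
For a fixed test set $S$, the variable $|X\cap S|$ is binomial with mean at most $p\eps^{-9}k$. By \eqref{eq:tail}, it exceeds $30\eps^2k$ with probability at most $(p\eps^{-11})^{30\eps^2k}\le p^{15\eps^2k}$. Thus (T) fails with probability at most $p^{3\eps^2k}$.
\end{proof}

\subsection{Fourier moments}

\begin{proposition}\label{prop:F}
There is an absolute constant $C_0$ such that $X$ satisfies \textup{(F)} with $\PP_p$-probability $1-O(\eps^{-2}k^{-1})$.
\end{proposition}

\begin{proof}
For $\xi\ne0$, the coefficient $\wh X(\xi)=\sum_b(\one_X(b)-p)e^{-2\pi ib\xi/n}$ is a sum of independent centered terms of modulus at most one, with total variance at most $k$. Rosenthal's inequality \cite{Rosen} gives $\E|\wh X(\xi)|^q=O(k^{q/2})$, and hence
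\begin{equation}\label{eq:moments}
\E M_q=O(k^{q/2})\qquad\text{for }2\le q\le10 .
\end{equation}
With $v=p(1-p)$, expanding the fourth power gives
\[
\E|\wh X(\xi)|^4=2(nv)^2+\big|\E\wh X(\xi)^2\big|^2+nv(1-6v)\ge2k^2(1-p)^2 .
\]
So $\E M_4\ge(2-\eps/2)k^2$. By Chebyshev's inequality, it is now enough to show that $\var M_q=O(k^{q-1})$ for $q=4,6$.

For these $q$, for $z\in\mathbb C$ and for $|\omega|=1$, we have
\[
|z+\omega|^q-|z|^q=q|z|^{q-2}\,\mathrm{Re}(\bar z\omega)+O(|z|^{q-2}+1).
\]
So if $D_b$ is the change in $M_q$ when the membership of $b$ in $X$ is reversed, then
\[
|D_b|\le|\lambda(b)|+O(M_{q-2}+1),\qquad
\lambda(b)=\frac qn\sum_{\xi\ne0}|\wh X(\xi)|^{q-2}\,\overline{\wh X(\xi)}\,e^{-2\pi ib\xi/n}.
\]
Parseval's identity gives $\sum_b|\lambda(b)|^2=q^2M_{2q-2}$, and the Cauchy--Schwarz inequality gives $M_{q-2}^2\le M_{2q-4}$. By the Efron--Stein inequality \cite{EfSt} and \eqref{eq:moments},
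\[
\var M_q\le p\sum_b\E D_b^2=O\big(pk^{q-1}+pn\,k^{q-2}\big)=O(k^{q-1}).\qedhere
\]
\end{proof}

\subsection{Small switches}

\begin{proposition}\label{prop:noblock}
With $\PP_p$-probability at least $1-n^3e^{-\sqrt{k/2}}$, no switch of size at most $kL^{-3/2}$ blocks $X$.
\end{proposition}

\begin{proof}
Fix a switch $f$ of size $d\le kL^{-3/2}$ and rank $\rho$, and let $\Pi$ be as in Lemma~\ref{lem:block}(ii). If $f$ blocks $X$, then $X$ contains the $d$ points where $f=-1$, which has probability $p^d$. Condition on $X$ at all points that are in the support of $f$ or outside $\Pi$. At least $\rho/2-2d$ points remain, and at most one configuration on them makes $f$ block $X$. Since $p\le1/2$, the probability that $f$ blocks $X$ is at most
\[
p^d\,e^{-p(\rho/2-2d)}\le e^{-d-p\rho/2}.
\]
The function $x\log(e/x)$ is increasing on $(0,1]$, so for large $L$,
\[
\frac dn\log\frac{en}{d}\le pL^{-3/2}\log\big(eL^{3/2}/p\big)\le\frac p{16}.
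\]
By Lemma~\ref{lem:block}(iii), there are therefore at most $ne^{p\rho/4}$ switches of size $d$ and rank $\rho$. If there are any, then Lemma~\ref{lem:block}(i) gives $d+p\rho/4\ge\sqrt{pd\rho}\ge\sqrt{k/2}$. So the probability that one of them blocks $X$ is at most $ne^{-\sqrt{k/2}}$. There are at most $n^2$ pairs $(d,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Take $C_0$ from Proposition~\ref{prop:F}, and then $\eps_0$ and $C_1$ from Proposition~\ref{prop:overlap}. Decrease $c$ so that $\eps\le\eps_0$ and $C_1\eps\le L^{-3/2}$. After conditioning on $|X|=k$, the conclusions of Propositions~\ref{prop:UT}, \ref{prop:F} and~\ref{prop:noblock} all hold except with probability
\[
O\big(\eps^{-2}k^{-1/2}\big)=O\big(n^{-1/14}\log^4n\big)=O(n^{-1/15}).
\]
Suppose they hold, and let $Y$ be homometric to $X$. By Proposition~\ref{prop:overlap}, $Y$ is congruent to a set $Y'$ with $|X\setminus Y'|\le kL^{-3/2}$. This set is also homometric to $X$. If $Y'\ne X$, then $\one_{Y'}-\one_X$ is a switch of size at most $kL^{-3/2}$ that blocks $X$, a contradiction. So $Y'=X$.
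\end{proof}

\section{Random subsets of the line}\label{sec:line}

Wrapping the interval around the cycle leaves only one possible ambiguity: cutting $X$ in two and exchanging the parts.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The reduction of $X$ modulo $n$ is a uniformly random $k$-element subset of $\Z_n$, so by Theorem~\ref{thm:cycle} we may assume that it is identifiable. Let $Y\subset\Z$ be homometric to $X$. Then $Y$ has the same diameter as $X$, which is less than $n$. So $Y$ reduces injectively modulo $n$, to a set homometric to the reduction of $X$. After translating and possibly reflecting $Y$, we have $Y\equiv X\pmod n$ and $a:=\min Y\in[0,n)$. Thus
\[
Y=X_2\cup(X_1+n),\qquad X_1=X\cap[0,a),\quad X_2=X\cap[a,n),
\]
and $X_2$ is nonempty. If $X_1$ is empty, then $Y=X$. Otherwise, cancelling the differences within each part shows that, as multisets,
\begin{equation}\label{eq:cross}
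\{b_2-b_1:b_1\in X_1,\ b_2\in X_2\}=\{n+b_1-b_2:b_1\in X_1,\ b_2\in X_2\}.
\end{equation}
It remains to bound the probability that \eqref{eq:cross} holds for some $a$ with both parts nonempty.

Such an identity gives $b_2+b_2'\equiv b_1+b_1'\pmod n$ with $b_1,b_1'\in X_1$ and $b_2,b_2'\in X_2$. This cannot happen in a $B_3$ set, so Proposition~\ref{prop:sparse} settles the case $k\le n^{1/7}$.

For larger $k$, work under $\PP_p$ and fix $a$. With $P_i(z)=\sum_{b\in X_i}z^b$, the identity \eqref{eq:cross} reads
\begin{equation}\label{eq:poly}
P_2(z)P_1(1/z)=z^nP_1(z)P_2(1/z).
\end{equation}
Define the \emph{center} of a nonzero polynomial as the average of its lowest and highest exponents. Comparing lowest exponents shows that, for any nonzero real polynomials satisfying \eqref{eq:poly}, the center of $P_2$ exceeds that of $P_1$ by $n/2$.

Let $I$ be the longer of the intervals $[0,a)$ and $[a,n)$. Condition on $X\setminus I$, which we may assume is nonempty. Then \eqref{eq:poly} is a homogeneous linear equation for the polynomial of $X\cap I$, and all its nonzero solutions have the same center $\kappa$. Hence two solutions that agree at all exponents $\le\kappa$, or at all exponents $\ge\kappa$, are equal. One of the sets $I\cap(\kappa,\infty)$ and $I\cap(-\infty,\kappa)$ contains at least $n/5$ integers, and \eqref{eq:poly} determines $X$ on that set from the rest of $X$. So \eqref{eq:poly} has conditional probability at most $(1-p)^{n/5}\le e^{-k/5}$. Summing over $a$ and conditioning on $|X|=k$ gives the bound $O(n\sqrt k\,e^{-k/5})$, which is negligible.
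\end{proof}

\section{Conclusion and further open problems}\label{sec:open}

Random sets on the cycle and on the line are identifiable at every density below an absolute constant. The main remaining question is Conjecture~\ref{conj}. We mention three others.

\begin{problem}
Extend Theorem~\ref{thm:cycle} to other finite abelian groups, in particular to $\Z_n^3$.
\end{problem}

The proof of Proposition~\ref{prop:overlap} does not use that the group is cyclic. The count of switches in Lemma~\ref{lem:block}(iii) does.

\begin{problem}
Prove the analogous result when the points carry random real weights and the competitor is any real vector with no more nonzero entries.
\end{problem}

This would be a version of the conjecture in \cite{BE} for random supports. It does not follow from the binary case.

\begin{problem}
Can a random subset of $\Z_n$ of size $n^{\alpha}$, with $1/2<\alpha<1$, be recovered from its differences in polynomial time?
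\end{problem}

Our proof shows that the solution is unique in this range, but it gives no efficient way to find it.

\end{document}
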